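\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\SEnd}{\mathcal{E}nd}
\newcommand{\SHom}{\mathcal{H}om}
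\newcommand{\SExt}{\mathcal{E}xt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The deformed modular sheaf near the diagonal]
{The deformed modular sheaf is determined by its first order behavior along the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a smooth compact moduli space of stable sheaves on a $K3$ surface, of dimension $2n\geq 4$. The relative $\Ext^1$ sheaf over $M\times M$ deforms along twistor paths to the square of any manifold $X$ of $K3^{[n]}$-type. Markman, Mehrotra and Verbitsky proved that the endomorphism algebra of the deformed sheaf does not depend on the path, and that the sheaf is infinitesimally rigid when the Picard rank of $X$ is not maximal. We give a short proof of their theorem, which also removes the restriction on the Picard rank. The main point is that, after blowing up the diagonal, the algebra is determined by its restriction to the first infinitesimal neighborhood of the exceptional divisor.
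\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Autodual connections and twistor paths}
Throughout, $X$ is an \emph{irreducible holomorphic symplectic manifold} of dimension $2n\geq 4$. Thus $X$ is compact, K\"ahler and simply connected, and its holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. A \emph{marking} identifies $H^2(X,\ZZ)$, with its Beauville--Bogomolov--Fujiki pairing, with a fixed lattice $\Lambda$.

A K\"ahler class $\omega$ determines a hyperk\"ahler metric with holonomy $Sp(n)$ \cite{Be}, and hence complex structures $I_t$, $t\in\PP^1$. We let $I_0$ be the given one and $I_\infty=-I_0$. The manifolds $X_t:=(X,I_t)$ are the fibers of the \emph{twistor family} $\pi:\cX\to\PP^1$, whose total space is $X\times\PP^1$ as a real analytic manifold. A \emph{twistor path} is a finite sequence of marked manifolds, each of which is a fiber of a chosen twistor family of its predecessor, with the induced marking.

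A connection on a complex vector bundle over a hyperk\"ahler manifold is \emph{autodual} if its curvature has type $(1,1)$ for every $I_t$. The $(0,1)$-part of its pullback to the twistor space is then integrable. The resulting holomorphic bundle is called the \emph{twistor transform} \cite{KV}.

Let $E$ be a reflexive, possibly twisted, sheaf over $X\times X$. Suppose that $E$ is slope-stable for $\omega\boxplus\omega$, and that $c_2(\SEnd(E))$ has type $(2,2)$ for every $I_t$. Then the Hermite--Einstein connection of $\SEnd(E)$ is autodual, and its twistor transform defines a deformation of $E$ over $\cX\times_{\PP^1}\cX$. This is due to Verbitsky \cite[Theorem 3.19]{V3}; see \cite[Cor. 6.11]{Ma2} for twisted sheaves. If the hypotheses hold at each step of a twistor path $\gamma$, iteration yields a sheaf $E_\gamma$ over the square of the endpoint, with a well defined sheaf of algebras $\SEnd(E_\gamma)$.

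\subsection{The modular sheaf and its deformations}\label{sec-modular}
Let $S$ be a projective $K3$ surface. Let $v\in\widetilde{H}(S,\ZZ)$ be a primitive algebraic Mukai vector with $(v,v)=2n-2$, either of positive rank, or of rank zero with $c_1(v)$ effective. Let $M$ be the moduli space of sheaves with Mukai vector $v$ which are stable for a $v$-generic polarization. We also allow $M$ to be the Douady space $S^{[n]}$ of an arbitrary $K3$ surface, with $v=(1,0,1-n)$. In all cases $M$ is of \emph{$K3^{[n]}$-type}, that is, a K\"ahler deformation of $S^{[n]}$. A twisted universal sheaf $\cU$ and the projections $\pi_{ij}$ from $M\times S\times M$ define the \emph{modular sheaf}
\[
E:=\SExt^1_{\pi_{13}}(\pi_{12}^*\cU,\pi_{23}^*\cU).
\]
It is reflexive of rank $2n-2$, and it can be deformed along every twistor path starting at $M$ (see Theorem \ref{thm-input}). In brief, we prove the following.

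\begin{thm}\label{thm-short}
Let $X$ be of $K3^{[n]}$-type. As $M$ and the twistor path $\gamma$ from $M$ to $X$ vary, the algebras $\SEnd(E_\gamma)$ form a single pair of opposite algebras, up to isomorphism. All the sheaves $E_\gamma$ are infinitesimally rigid.
\end{thm}

To say which member of the pair occurs, identify $H^2(M,\ZZ)$ with $v^\perp$ by Mukai's isometry. The vectors of $v^\perp$ congruent to $v$ modulo $2n-2$ form a class $\theta_v\in H^2(M,\ZZ/(2n-2))$. Marked moduli spaces $(M,\eta_0)$ and $(\tilde{M},\tilde{\eta}_0)$, with Mukai vectors $v$ and $\tilde v$, are \emph{compatible} if they are deformation equivalent as marked manifolds and $\eta_0(\theta_v)=\tilde{\eta}_0(\theta_{\tilde v})$. Write $\Mon(\Lambda)$ for the group of isometries of $\Lambda$ which preserve the orientation of positive three-spaces and act by $\pm1$ on $\Lambda^*/\Lambda$. Those acting by $+1$ form the subgroup $\Mon(\Lambda)_{cov}$.

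\begin{thm}\label{thm-main}
Let a twistor path $\gamma$ lead from $(M,\eta_0)$ to $(X,\eta)$.
\begin{enumerate}
\item\label{main-1} $\Ext^1(E_\gamma,E_\gamma)=0$.
\item\label{main-2} All twistor paths from $(M,\eta_0)$ to $(X,\eta)$ yield isomorphic algebras $\SEnd(E_\gamma)$.
\item\label{main-3} Let $\gamma'$ lead from $(M,\eta_0)$ to $(X,\phi\circ\eta)$, where $\phi\in\Mon(\Lambda)$. Then the algebra $\SEnd(E_{\gamma'})$ is isomorphic to $\SEnd(E_\gamma)$ if $\phi\in\Mon(\Lambda)_{cov}$, and to $\SEnd(E_\gamma^*)$ if not.
\item\label{main-4} Let $\tilde\gamma$ lead to $(X,\eta)$ from a second marked moduli space $(\tilde{M},\tilde{\eta}_0)$, with modular sheaf $\tilde E$. Then the algebra $\SEnd(\tilde{E}_{\tilde\gamma})$ is isomorphic to $\SEnd(E_\gamma)$ if the two marked moduli spaces are compatible, and to $\SEnd(E_\gamma^*)$ if not.
\end{enumerate}
\end{thm}

This is the main theorem of Markman, Mehrotra and Verbitsky \cite{MMV}, except that they prove Part (\ref{main-1}) for Picard rank less than $21$ and state the remaining case as an expectation. Earlier, Markman and Mehrotra had proved rigidity over $S^{[n]}\times S^{[n]}$ \cite{MM2}, conjectured it for the deformed sheaves, and deduced uniqueness from that conjecture \cite{MM1}; see also \cite{Ma3}. Both theorems are proved in Section \ref{sec-proof}.

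\subsection{The singularities and the characteristic class of the modular sheaf}\label{sec-input}
We start from the same two earlier results as \cite{MMV}.\footnote{Statements of \cite{Ma2,MM1} are numbered as they are quoted in \cite{MMV}. The ones we use do not depend on the rigidity conjecture of \cite{MM1}.} Let $\beta:Y\to X\times X$ be the blow-up of the diagonal $\Delta$, and $p:D=\PP(TX)\to X$ its exceptional divisor. Let $\ell=\cO_D(D)\subset p^*TX$ be the tautological line bundle and $\ell^\perp$ its $\sigma$-orthogonal. Set
\[
N:=\ell^\perp/\ell,\qquad U:=Y\setminus D=(X\times X)\setminus\Delta.
\]
For a family $\cX$ of such manifolds, we write $\cY$ for the blow-up of the relative diagonal and $\cD$ for its exceptional divisor. We keep the symbols $\beta$, $p$, $\ell$, $N$.

\begin{thm}[{\cite[Prop. 4.1]{Ma2}, \cite[Theorem 1.4]{Ma3}, \cite[Prop. 3.2, Lemma 7.6]{MM1}}]\label{thm-input}
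The sheaf $E_\gamma$ is defined for every twistor path $\gamma$ starting at $M$. Let $\cE$, with fibers $E_t$, be its deformation over the twistor family of any K\"ahler class on the endpoint. Then $\widehat{E}_t:=(\beta^*E_t/\mathrm{torsion})(D_t)$ is locally free and restricts to $D_t$ as $N$. The $\widehat{E}_t$ are the fibers of a locally free twisted sheaf over $\cY$, which agrees with $\cE$ away from $\cD$.
\end{thm}

Second, the obstruction to lifting the structure group of $\PP(E_\gamma|_U)$ to $SL(2n-2)$ is a topological class $\bar{c}_1(E_\gamma)$ in $H^2(U,\mu_{2n-2})=H^2(X,\mu_{2n-2})^{\oplus2}$. It is constant along twistor paths and is inverted by dualization. Identify $\mu_{2n-2}$ with $\ZZ/(2n-2)$ using the generator $\exp(-2\pi i/(2n-2))$. Then \cite[Lemma 7.3]{Ma2} gives
\begin{equation}\label{eq-c1}
\bar{c}_1(E)=(-\theta_v,\theta_v).
\end{equation}

\subsection{Outline of the proof}
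Take two deformed modular sheaves over the same $X\times X$, and deform both over one twistor family. Their endomorphism algebras are isomorphic over $\cD$, and we try to extend the isomorphism order by order. The computation of Section \ref{sec-divisor} shows that the obstruction of order $k$ is a section of a direct sum of copies of $\cO_{\PP^1}(1-k)$. So only the first obstruction can be non-zero.

In Section \ref{sec-connections} we show that a formal isomorphism comes from a global one, by parallel transport on the real blow-up of the diagonal. We also extend classes in $H^1$ from a fiber to the twistor family. Section \ref{sec-rigidity} deduces rigidity, and shows that the algebra is determined by one class $\epsilon$ in $\Hom(H^{2,0},H^{3,1}/\sigma H^{1,1})$. Up to that point $X$ may have any deformation type.

For $K3^{[n]}$-type the latter space has dimension at most one. In Section \ref{sec-K3n} we turn $\epsilon^2$ into a number, which is both real and holomorphic in families, and hence constant. The class $\bar{c}_1$ then determines the sign of $\epsilon$.

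The proof in \cite{MMV} rests on the connectedness of spaces of twistor paths and the smooth dependence of singular Hermite--Einstein metrics on parameters. It also uses the Global Torelli Theorem, the description of the K\"ahler cone, generators of the monodromy group, the density of monodromy orbits, and rigidity over $S^{[n]}\times S^{[n]}$. The arguments below need none of these. We do follow \cite{MMV} in using $\bar{c}_1$, and in comparing different moduli spaces through Yoshioka's work.

Several ideas come from elsewhere. The cohomology of twists of $\SEnd(N)$ is used in \cite{MM1}, and Markman \cite{Ma3} derives stability from the bundle $N$ and the holonomy of $X$. Kaledin and Lehn \cite{KL} kill obstructions by their negative degree on the twistor line, in a formality problem. Proposition \ref{prop-formal} is close in spirit to Verbitsky's holography principle \cite{V5}. Proposition \ref{prop-hodge} adapts his Hodge theory of hyperholomorphic bundles \cite{V1}, in degree one, to the open manifold $U$.

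\section{The exceptional divisor}\label{sec-divisor}
In Sections \ref{sec-divisor}--\ref{sec-rigidity} we fix $X$ and a K\"ahler class $\omega$, and $\cX$ denotes the twistor family. Thus $\cY\setminus\cD=U\times\PP^1$ is the twistor space of $U$. We first compute the groups which contain our obstructions, and then introduce the class of algebras to be studied.

\subsection{Vanishing of cohomology}
Let $\SEnd_0$ denote traceless endomorphisms, and set
\[
G_k:=\SEnd_0(N)\otimes\ell^{-k},\qquad k\in\ZZ.
\]
Let $V$ be a symplectic vector space of dimension $2n$. If $\mu$ is a partition with at most $n$ parts, let $V_\mu$ be the irreducible representation of $Sp(V)$ with highest weight $\mu$. For any other sequence of integers, set $V_\mu:=0$.

\begin{lem}\label{lem-bott}
$H^0(\PP V,G_k)=V_{(k,2)}\oplus V_{(k,1,1)}$ and $H^1(\PP V,G_k)=V_{(1,k+1)}$. In particular, neither space has a non-zero invariant vector, and the first vanishes for $k\leq0$.
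\end{lem}

\begin{proof}
The decomposition $\SEnd_0(N)=\Sym^2N\oplus\wedge^2_0N$ splits $G_k$ into irreducible homogeneous bundles with highest weights $(k,2)$ and $(k,1,1)$. The second is absent if $n=2$. By Bott's theorem \cite{Bo}, the bundle with highest weight $\mu$ has $H^0=V_\mu$ and $H^1=V_{(\mu_2-1,\mu_1+1,\mu_3,\dots)}$. The sequence $(0,k+1,1)$ is never a partition.
\end{proof}

\begin{prop}\label{prop-vanishing}
\begin{enumerate}
\item\label{van-1} Over $\cD$, and over each $D_t$, we have $H^0(G_k)=0$ for all $k$, and $H^1(G_k)=0$ for $k\leq0$.
\item\label{van-2} $H^1(\cD,G_k)=0$ for $k\geq2$.
\item\label{van-3} The restriction $H^1(\cD,G_1)\to H^1(D_t,G_1)$ is injective for every $t$.
\end{enumerate}
\end{prop}

\begin{proof}
The relative tangent bundle of $\pi$ is $\cV\otimes\pi^*\cO(1)$, where $\cV$ is the twistor transform of $TX$ with its Levi-Civita connection. Hence
\[
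R^ip_*G_k=\cW^i_k\otimes\pi^*\cO(-k),
\]
where $\cW^i_k$ is the twistor transform of the bundle associated to the representation $H^i(\PP V,G_k)$ of the holonomy group. Holomorphic tensors on $X_t$ are parallel, by Bochner's principle. So $\cW^0_k$ and $\cW^1_k$ have no non-zero sections over any $X_t$, by Lemma \ref{lem-bott}. Consequently $H^0(G_k)=0$ and $H^1(G_k)=H^1(p_*G_k)$, both over the family and over each fiber. This proves (\ref{van-1}).

If $\cW$ is the twistor transform of a unitary autodual connection over $X$, then $R^1\pi_*\cW$ is a direct sum of copies of $\cO(1)$; see \cite[Prop. 6.3]{V4}, or Remark \ref{rem-weight} below. Since $\pi_*\cW^0_k=0$, we get
\[
H^1(\cX,\cW^0_k\otimes\pi^*\cO(-m))=0\qquad\text{for } m\geq2.
\]
The case $m=k$ is (\ref{van-2}). The kernel in (\ref{van-3}) is the image of this group for $k=1$ and $m=2$.
\end{proof}

Let us make the case $k=1$ explicit. Given $\alpha\in\wedge^3V^*$ and $w\in\ell$, the form $\alpha(w,\cdot,\cdot)$ descends to $N$. It equals $\sigma(f\,\cdot,\cdot)$ for a self-adjoint endomorphism $f$ of $N$, which is a scalar if $\alpha\in\sigma\wedge V^*$. The traceless part of $f$ defines an equivariant map $\wedge^3V^*/\sigma V^*\to H^0(\PP V,G_1)$. Both sides are $V_{(1,1,1)}$, and the map is non-zero if $n\geq3$, so it is an isomorphism. It is homogeneous of degree $-1$ in $\sigma$, and $\sigma\wedge\Omega^1_X$ is a direct summand of $\Omega^3_X$. We obtain a canonical isomorphism
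\begin{equation}\label{eq-H31}
H^1(D,G_1)=H^1(X,p_*G_1)\cong\Hom\bigl(H^{2,0}(X),\,H^{3,1}(X)/\sigma H^{1,1}(X)\bigr).
\end{equation}
The adjoint involution of $\SEnd(N)$ acts trivially on this space. The space vanishes if $n=2$.

\subsection{Tame Azumaya algebras}
An \emph{Azumaya algebra} over $Y$ or $\cY$ will always mean a holomorphic bundle of matrix algebras. We write $A^0$ for the traceless part of $A$.

\begin{defi}
An Azumaya algebra $A$ over $Y$ is \emph{tame} (for $\omega$) if it is the restriction of an Azumaya algebra $\cA$ over $\cY$ with the following properties.
\begin{enumerate}
\item Over $U\times\PP^1$, the algebra $\cA$ is the twistor transform of an autodual connection on $A|_U$ with structure group $PU(2n-2)$.
\item $\cA|_\cD\cong\SEnd(N)$ as algebras.
\end{enumerate}
\end{defi}

The bundle $N$ is simple on each fiber of $p$, by Lemma \ref{lem-bott}. So the isomorphism in (2) is unique, and it exists as soon as it exists on each fiber of $p$. It identifies $\cA^0(-k\cD)|_\cD$ with $G_k$. As $N$ is self-dual on these fibers, the opposite of a tame algebra is tame. Theorem \ref{thm-input} implies that
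\[
A_\gamma:=\SEnd(\widehat{E}_\gamma)
\]
is tame for every K\"ahler class.

\begin{lem}\label{lem-extension}
Let $A$ be tame. Then $H^0(U,A^0)=0$, and the restriction $H^1(\cY,\cA^0)\to H^1(\cY\setminus\cD,\cA^0)$ is bijective. The latter also holds with $(Y_t,D_t)$ in place of $(\cY,\cD)$.
\end{lem}

\begin{proof}
We use the notation of the family; the argument for a fiber is identical. Let $j$ be the inclusion of $\cY\setminus\cD$ in $\cX\times_{\PP^1}\cX$. If $\cF$ is a vector bundle over $\cY$, then $j_*\cF$ is the reflexive hull of $\beta_*\cF$. The quotient $j_*\cF/\beta_*\cF$ is therefore killed by a power of the ideal of the diagonal. So local sections of $j_*\cF$ are meromorphic along $\cD$.

The leading term along $D$ of a non-zero section of $A^0|_U$ would thus be a non-zero section of some $G_k$, contradicting Proposition \ref{prop-vanishing}(\ref{van-1}). Similarly, suppose that an extension of $\cO_\cY$ by $\cA^0$ splits away from $\cD$. If the splitting had a pole of order $k>0$, its leading term would be a non-zero section of $G_{-k}$. This proves injectivity.

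Now let $\cF$ be an extension of $\cO$ by $\cA^0$ over $\cY\setminus\cD$. By Siu's theorem \cite{Si}, a vector bundle on the complement of an analytic subset of codimension at least $3$ in a complex manifold has a coherent direct image. So the image of $j_*\cF\to\cO$ contains the $m$-th power of the ideal of the diagonal, for some $m$. Near any of its points, $\cD$ is cut out by a local section $z$ of that ideal. Lift $z^m$ to a local section $f$ of $j_*\cF$. Then $f/z^m$ is a local splitting away from $\cD$, and the difference of two such splittings is a meromorphic section of $\cA^0$. Hence the class of $\cF$ comes from $H^1(\cY,\cA^0(k\cD))$ for some $k\geq0$. As $H^1(\cD,G_{-k})=0$, we may lower $k$ step by step to $0$.
\end{proof}

\section{Autodual connections near the diagonal}\label{sec-connections}
We show in Section \ref{sec-real} that the connections we need become non-singular in polar coordinates around $\Delta$. In Section \ref{sec-formal} we use this to pass from formal sections to global ones. Section \ref{sec-hodge} is independent of the other two and is needed for rigidity.

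\subsection{The real blow-up}\label{sec-real}
Let $r$ be the distance from $\Delta$, and let $\hU$ be the oriented real blow-up of $X\times X$ along $\Delta$. This is a compact real analytic manifold with interior $U$. Its boundary $\{r=0\}$ is the unit sphere bundle of $TX$. The local holomorphic equations of the relative diagonal pull back to $\hU\times\PP^1$ as $r$ times real analytic functions with no common zero. So the identity of $U\times\PP^1$ extends to a real analytic surjection
\[
\Phi:\hU\times\PP^1\to\cY.
\]
It is holomorphic along $\PP^1$, and it pulls back the ideal of $\cD$ to the ideal $(r)$. For each $t$ it exhibits $\hU$ as the oriented real blow-up of $Y_t$ along $D_t$.

\begin{lem}\label{lem-regular}
Let $\cH$ be a holomorphic vector bundle over $\cY$. Assume that
\begin{enumerate}
\item[(a)] over $U\times\PP^1$ it is the twistor transform of an autodual connection $(H,\nabla)$, not necessarily unitary, and
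\item[(b)] $\cH|_\cD$ is a direct summand of a tensor power of $\SEnd(N)$.
\end{enumerate}
Then $\Phi^*\cH$ is the pullback of a real analytic extension of $H$ to $\hU$, and $\nabla$ extends to a real analytic connection on it.
\end{lem}

\begin{proof}
Let $b=(x,w)$ be a boundary point and set $V:=T_xX$. The part of $\cD$ lying over $\{x\}\times\PP^1$ is $\PP V\times\PP^1$, and there $\SEnd(N)$ is pulled back from $\PP V$. The curve $\Phi(b,\cdot)$ lies in $L\times\PP^1$, where $L\subset\PP V$ is the line corresponding to the quaternionic span $P$ of $w$. The form $\sigma$ is non-degenerate on $P$, so $N|_L\cong P^\perp\otimes\cO_L$. By (b), $\cH$ is trivial over $L\times\PP^1$.

Thus $\Phi^*\cH$ is a real analytic family of trivial bundles on $\PP^1$. Such a family is locally trivial, as one sees by complexifying the parameters and using $H^1(\PP^1,\cO)=0$. Its spaces of sections form the required extension of $H$.

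Choose holomorphic frames of $\cH|_{Y_0}$ near $\Phi(b,0)$ and of $\cH|_{Y_\infty}$ near $\Phi(b,\infty)$. They pull back to real analytic frames $e$ and $e'=eg$ of $H$. With respect to $I_0$ we have $\nabla^{0,1}e=0$ and $\nabla^{1,0}e'=0$. So the connection matrix in the frame $e$ is $-(\partial g)g^{-1}$. Let $(y_1,\dots,y_{4n-1},\zeta)$ be holomorphic coordinates on $Y_0$ with $D_0=\{\zeta=0\}$, and write $\zeta=\rho\exp(i\psi)$. Then $(y,\rho,\psi)$ are coordinates on $\hU$, and
\begin{equation}\label{eq-polar}
\partial g=\sum_j\frac{\partial g}{\partial y_j}dy_j+\frac12\left(\frac{\partial g}{\partial\rho}-\frac{i}{\rho}\frac{\partial g}{\partial\psi}\right)(d\rho+i\rho\,d\psi).
\end{equation}

It remains to check that $\partial g/\partial\psi=0$ on the boundary. Changing $\psi$ there multiplies $w$ by a complex number of modulus one. This changes neither $L$ nor the points $\Phi(b,0)$ and $\Phi(b,\infty)$. The matrix $g(b)$ compares the chosen frames at these two points through the trivialization of $\cH$ over $L\times\PP^1$, so it does not change either.
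\end{proof}

\subsection{From formal sections to global sections}\label{sec-formal}
Write $m\cD$ for the subspace of $\cY$ with ideal $\cO(-m\cD)$.

\begin{prop}\label{prop-formal}
Let $\cH$ be as in Lemma \ref{lem-regular}. Suppose that $s_0\in H^0(\cD,\cH)$ extends to $m\cD$ for every $m$. Then $s_0$ extends to a holomorphic section over $\cY$, which comes from a parallel section of $H$ over $\hU$.
\end{prop}

\begin{proof}
The section $\Phi^*s_0$ is holomorphic, hence constant, along $\PP^1$. So it is a section of $H$ over the boundary of $\hU$. Parallel transport along the geodesics normal to $\Delta$ extends it to a real analytic section $s$ over a collar. We claim that $\nabla s=0$.

Pull back by $\Phi$ an extension of $s_0$ to $m\cD$, and expand it in powers of $r$ in a local frame of $H$. The $m$ coefficients are again constant along $\PP^1$. So near a given boundary point there is a real analytic section $u$ of $H$, extending $s_0$, which is congruent modulo $r^m$ both to a holomorphic section over $Y_0$ and to one over $Y_\infty$. Differentiation loses at most one power of $r$, and so does the decomposition into types, by (\ref{eq-polar}). Hence $\nabla^{0,1}u$ and $\nabla^{1,0}u$ are divisible by $r^{m-2}$, and so is their sum $\nabla u$. Integrating in the direction of $r$, we find that $u-s$ is divisible by $r^{m-1}$. Therefore $\nabla s$ is divisible by $r^{m-2}$. As $m$ is arbitrary and $\nabla s$ is real analytic, the claim follows.

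The parallel sections of a real analytic connection form a locally constant sheaf. Indeed, a parallel germ at any point of a coordinate ball extends analytically to the ball by transport along rays, and the extension is parallel by the identity theorem. Since $U$ is simply connected and the collar is connected, $s$ extends to a parallel section over $\hU$. It defines a holomorphic section of $\cH$ over $U\times\PP^1$, which is bounded because $\hU$ is compact. This section extends across $\cD$ by Riemann's theorem, and equals $s_0$ there by continuity.
\end{proof}

\subsection{Extending cohomology classes to the twistor space}\label{sec-hodge}
Norms are taken with respect to the hyperk\"ahler metric of $X\times X$. The symbol $\nabla$ also denotes the exterior covariant derivative. Types refer to $I_0$ unless they carry a subscript $t$.

\begin{prop}\label{prop-hodge}
Let $(H,\nabla)$ be a unitary autodual connection over $U$ with no non-zero parallel section. Let $\alpha$ be a smooth $\dbar$-closed $H$-valued $(0,1)$-form on $U$, such that $\alpha/r$ and $\nabla\alpha$ are in $L^2$. Then $H$ has a smooth section $u$, such that $\nabla(\alpha+\dbar u)$ has type $(1,1)$ for every $I_t$.
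\end{prop}

\begin{proof}
Set $\Box:=\nabla^*\nabla$, and use the same symbol for the Laplacian on functions. Let $\chi_j:=\chi(jr)$, where $\chi$ is smooth and non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then $|d\chi_j|\leq C/r$ and $|\Box\chi_j|\leq C/r^2$. The function $r^{-2}$ is in $L^2$, since $\Delta$ has real codimension $4n>4$. So $\Box\chi_j$ and $d\chi_j\wedge\alpha$ tend to $0$ in $L^2$.

\smallskip\noindent
Step 1: \emph{$\|u\|\leq C\|\Box u\|$ for $u\in C^\infty_c(U,H)$.}
As $\|\nabla u\|^2=\langle\Box u,u\rangle$, it suffices to prove that $\|u\|\leq C\|\nabla u\|$. Otherwise there are $u_j$ with $\|u_j\|=1$ and $\|\nabla u_j\|\to0$. Apply Kato's inequality $|d|u_j||\leq|\nabla u_j|$ and Rellich's lemma. Along a subsequence, $|u_j|$ converges in $L^2(X\times X)$ to a non-zero constant, and $u_j$ converges in $L^2_{loc}(U)$. The limit is a non-zero parallel section, a contradiction.

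\smallskip\noindent
Step 2: \emph{$\Box\, C^\infty_c(U,H)$ is dense in $L^2$.}
An $L^2$ section $w$ orthogonal to this space is smooth and satisfies $\Box w=0$. The $L^2$ function $f:=(1+|w|^2)^{1/2}$ satisfies
$-f\,\Box f=|\nabla w|^2-|df|^2\geq|\nabla w|^2/f^2$. Hence
\[
\int\chi_j|\nabla w|^2f^{-3}\ \leq\ -\int f\,\Box\chi_j\ \longrightarrow\ 0.
\]
So $w$ is parallel, and $w=0$.

\smallskip\noindent
Step 3: Let $\omega_t$ be the K\"ahler form of $I_t$ on $X\times X$, and $\tr_t$ the contraction with it. \emph{For a compactly supported $H$-valued $1$-form $b$, the number}
\begin{equation}\label{eq-energy}
q_t(b):=2\|(\nabla b)^{2,0}_t\|^2+2\|(\nabla b)^{0,2}_t\|^2+\|\tr_t\nabla b\|^2
\end{equation}
\emph{is independent of $t$.} Set $\Omega_t:=\omega_t^{4n-2}/(4n-2)!$. Every $2$-form $\varphi$ satisfies the Hodge--Riemann identity
\[
*(\varphi\wedge\Omega_t)=\varphi^{2,0}_t+\varphi^{0,2}_t-\varphi^{1,1}_t+(\tr_t\varphi)\,\omega_t.
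\]
The curvature $F$ is invariant under the unit quaternions, so $\tr_tF=0$ and $F\wedge\Omega_t=-{*F}$. Let $\{\,,\}$ combine the wedge product with the Hermitian metric of $H$. By Stokes' theorem,
\[
q_t(b)-\|\nabla b\|^2=\int\{\nabla b,\nabla b\}\wedge\Omega_t=-\int\{F\wedge b,b\}\wedge\Omega_t=\int\{(*F)\wedge b,b\}.
\]
The last expression does not involve $t$.

\smallskip\noindent
Step 4: Since $\tr_0F=0$, the K\"ahler identities give $\Box=-2i\tr_0\nabla\dbar$ on sections. By Step 2, choose $u_j\in C^\infty_c(U,H)$ with $\Box u_j\to2i\tr_0\nabla\alpha$ in $L^2$. By Step 1, the $u_j$ converge in $L^2$ to a section $u$, which is smooth by elliptic regularity. Set $b_j:=\chi_j\alpha+\dbar u_j$. Then $(\nabla b_j)^{2,0}=0$, while $(\nabla b_j)^{0,2}=\dbar\chi_j\wedge\alpha$ and $\tr_0\nabla b_j$ tend to $0$ in $L^2$. So $q_t(b_j)=q_0(b_j)\to0$ for every $t$. As $\nabla b_j$ converges to $\nabla(\alpha+\dbar u)$ in the sense of distributions, the latter has no component of type $(2,0)$ or $(0,2)$ for any $I_t$.
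\end{proof}

\begin{rem}\label{rem-weight}
Step 3 applies equally to a unitary autodual bundle $W$ over the compact manifold $X$. It then yields the formula of Verbitsky used in Proposition \ref{prop-vanishing}. Let $K$ be the space of $W$-valued $1$-forms $b$ with $\nabla^*b=0$ and $q_t(b)=0$. This space is independent of $t$. By the K\"ahler identities, it is the direct sum of the spaces of harmonic $(0,1)$-forms for $I_t$ and for $-I_t$. So every $I_t$ preserves $K$, and $K=K'\otimes\CC^2$ with the quaternions acting on $\CC^2$. Taking $(0,1)$-parts identifies $R^1\pi_*\cW$ with the quotient $K'\otimes\cO(1)$ of $K\otimes\cO_{\PP^1}$.
\end{rem}

\section{Rigidity and uniqueness of tame algebras}\label{sec-rigidity}
The two results of this section are proved in the same way. We construct a splitting, or an isomorphism, order by order along $\cD$, and then apply Proposition \ref{prop-formal}.

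\subsection{Rigidity}
\begin{thm}\label{thm-rigid}
If $A$ is tame, then $H^1(U,A^0)=0$.
\end{thm}

\begin{proof}
Let $(H,\nabla)$ be $A^0|_U$ with its unitary autodual connection. By Lemma \ref{lem-extension}, it has no non-zero parallel section, and any class in $H^1(U,A^0)$ is represented by a Dolbeault form $\alpha$ which is smooth on $Y$. The connection extends to $\hU$, by Lemma \ref{lem-regular}, and hence so does the parallel Hermitian metric. The forms $\alpha$ and $\nabla\alpha$ are smooth on $\hU$, so $|\alpha|=O(r^{-1})$ and $|\nabla\alpha|=O(r^{-2})$. Proposition \ref{prop-hodge} thus applies. Let $a:=\alpha+\dbar u$ be the form it provides.

The connection $(h,f)\mapsto(\nabla h+fa,\,df)$ on $H\oplus\CC$ is autodual. Its twistor transform is an extension of $\cO$ by $\cA^0$, whose class over $U\times\{t\}$ is that of $a^{0,1}_t$. By Lemma \ref{lem-extension}, it is the restriction of an extension
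\[
0\to\cA^0\to\cF\to\cO_\cY\to0.
\]
The form $a$ has type $(1,0)$ for $I_\infty$. So $\cF$ splits over $U\times\{\infty\}$, and hence over $Y_\infty$, by the same lemma.

By Proposition \ref{prop-vanishing}(\ref{van-1}), $\cF|_\cD$ has a unique splitting $s_0$, and $\cF|_{D_\infty}$ also has only one. In particular, $\cF|_\cD\cong G_0\oplus\cO=\SEnd(N)$. The obstruction to extending a splitting from $k\cD$ to $(k+1)\cD$ lies in $H^1(\cD,G_k)$. For $k=1$ it restricts to zero on $D_\infty$, so it vanishes by Proposition \ref{prop-vanishing}(\ref{van-3}). For $k\geq2$ the group vanishes.

By Proposition \ref{prop-formal}, $s_0$ extends to a global section of $\cF$. The image of this section in $H^0(\cO_\cY)=\CC$ is $1$. So $\cF$ splits, and restriction to $U\times\{0\}$ shows that the class of $\alpha$ is zero.
\end{proof}

\subsection{The first order invariant}
Let $A$ and $A'$ be tame. The local extensions to $2D$ of the unique algebra isomorphism $A|_D\cong A'|_D$ form a torsor under $G_1$, since derivations of a matrix algebra are inner. Let $\delta(A,A')\in H^1(D,G_1)$ be its class. Clearly $\delta(A,A'')=\delta(A,A')+\delta(A',A'')$.

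Passing to the opposite algebra reverses the sign of commutators. It also changes the identification with $\SEnd(N)$ by the adjoint involution, which acts trivially on (\ref{eq-H31}). Hence $\delta(A^\op,A'^\op)=-\delta(A,A')$. Setting
\[
\epsilon(A):=\delta(A,A^\op),
\]
we get
\begin{equation}\label{eq-epsilon}
\epsilon(A^\op)=-\epsilon(A),\qquad \epsilon(A)-\epsilon(A')=2\delta(A,A').
\end{equation}

\begin{thm}\label{thm-unique}
Let $A$ and $A'$ be tame for the same K\"ahler class. If $\epsilon(A)=\epsilon(A')$, then the algebras $A$ and $A'$ are isomorphic.
\end{thm}

\begin{proof}
Let $s_0:\cA|_\cD\to\cA'|_\cD$ be the algebra isomorphism. The obstruction to extending an algebra isomorphism from $k\cD$ to $(k+1)\cD$ lies in $H^1(\cD,G_k)$. For $k=1$ it restricts on $D$ to $\delta(A,A')$, which is zero by (\ref{eq-epsilon}). So all the obstructions vanish, by Proposition \ref{prop-vanishing}.

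Apply Proposition \ref{prop-formal} to $\cH=\SHom(\cA,\cA')$. We obtain a holomorphic map $\cA\to\cA'$, given by a parallel section over $\hU$ which is an algebra isomorphism at boundary points. Both multiplications are parallel, so it is an algebra isomorphism everywhere.
\end{proof}

\section{The invariant of the modular sheaf}\label{sec-K3n}
We now specialize to $K3^{[n]}$-type. We extract a deformation invariant number from $\epsilon$, and then prove the main theorem.

\subsection{A deformation invariant}\label{sec-number}
Let $X$ be of $K3^{[n]}$-type with $n\geq3$. We use two standard facts about its cohomology.
\begin{enumerate}
\item[(i)] $b_2=23$, $b_4\leq300$, $h^{1,1}=21$ and $h^{3,1}=22$ \cite{GS}. The cup product embeds $\Sym^2H^2$ in $H^4$ \cite{V2}.
\item[(ii)] The action of $\mathfrak{g}:=\mathfrak{so}(H^2(X,\QQ))$ on $H^2$ extends to an action on $H^*(X,\QQ)$ by degree preserving derivations, determined by the ring structure. Some element of $\mathfrak{g}\otimes\CC$ acts on every $H^{p,q}$ as multiplication by $p-q$ \cite{LL,V2}.
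\end{enumerate}

Set $Q:=H^4(X,\QQ)/\Sym^2H^2(X,\QQ)$. By (i), $\dim Q\leq24$, and $Q^{3,1}=H^{3,1}/\sigma H^{1,1}$ is a line. By (ii), $Q$ is then a non-trivial $\mathfrak{g}$-module. The only irreducible representations of $\mathfrak{so}(23,\CC)$ of dimension at most $24$ are the trivial and the standard one. So $\Hom_\mathfrak{g}(H^2(X,\QQ),Q)$ is one dimensional. Its elements which send $H^2(X,\ZZ)$ into the image of $H^4(X,\ZZ)$ form an infinite cyclic group. Let $\iota$ be a generator. It is determined up to sign by the integral cohomology ring, and it maps $H^{2,0}$ isomorphically onto $Q^{3,1}$.

Let $A$ be tame for some K\"ahler class. By (\ref{eq-H31}), we have $\epsilon(A)=\lambda\cdot\iota|_{H^{2,0}}$ for some $\lambda\in\CC$. Set
\[
\nu(X,A):=\lambda^2.
\]
This number depends only on the isomorphism class of the pair, and $\nu(X,A^\op)=\nu(X,A)$.

\begin{prop}\label{prop-constant}
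Let $\cX\to T$ be a smooth proper family of manifolds of $K3^{[n]}$-type over a connected complex manifold. Let $\cA$ be an Azumaya algebra over $\cY$ with $\cA|_\cD\cong\SEnd(N)$, and assume that each fiber $A_t$ is tame for some K\"ahler class. Then $\nu(X_t,A_t)$ is independent of $t$.
\end{prop}

\begin{proof}
The construction of $\epsilon$ applies to the family. It gives a class in $H^1(\cD,G_1)=H^1(\cX,p_*G_1)$, and hence a holomorphic section of the line bundle over $T$ with fibers $\Hom(H^{2,0},Q^{3,1})$. Locally on $T$ the map $\iota$ can be chosen flat, and then it gives a holomorphic frame of this line bundle. So $\nu$ is a holomorphic function of $t$. It suffices to show that $\nu(X,A)$ is real for every tame $A$.

Consider the twistor family in the definition of tameness. Its fibers are tame, and $\nu$ is constant along it because $\PP^1$ is compact. The fiber $X_\infty$ is the complex conjugate $\overline{X}$ of $X$. The Hermitian adjoint is a parallel, conjugate-linear anti-automorphism of $A|_U$. It therefore identifies $A_\infty$ holomorphically with $\overline{A}{}^\op$ over $U$. Being parallel, it extends to $\hU$. So this identification and its inverse are bounded, and they extend across the exceptional divisor. Finally, $\iota$ is rational and (\ref{eq-H31}) is compatible with complex conjugation. Hence
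\[
\nu(X,A)=\nu(X_\infty,A_\infty)=\nu(\overline{X},\overline{A})=\overline{\nu(X,A)}.\qedhere
\]
\end{proof}

\subsection{Comparison of moduli spaces}
Yoshioka determined the deformation type of $M$ by proving the following statement. See the proof of \cite[Theorem 8.1]{Y1}, completed in rank zero in \cite{Y2}, and the account in \cite[Sec. 1.3.1]{Ma1}. \emph{Any two moduli spaces of dimension $2n$, as in Section \ref{sec-modular}, are joined by a finite chain of such spaces, in which consecutive members are either}
\begin{enumerate}
\item[(a)] \emph{fibers of a smooth proper relative moduli space, for a family of $K3$ surfaces over a connected smooth base, or}
\item[(b)] \emph{identified by an equivalence or an anti-equivalence of the derived categories of the two surfaces.}
\end{enumerate}
The Douady space of a non-projective surface is joined to that of a projective one by a step of type (a).

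\begin{lem}\label{lem-moduli}
For fixed $n\geq3$, the number $\nu(M,\SEnd(\widehat{E}))$ is the same for all moduli spaces $M$.
\end{lem}

\begin{proof}
An equivalence as in (b) takes a universal sheaf to a universal sheaf and preserves relative $\Ext$ sheaves. So it preserves $\SEnd(E)$. An anti-equivalence interchanges the two arguments of $\Ext^1$, and so replaces $\SEnd(E)$ by $\SEnd(E^*)$, by Serre duality. Neither changes $\nu$.

In case (a) we may apply Proposition \ref{prop-constant}, once we know that the sheaves $\widehat{E}$ form a locally free family. This is the relative form of \cite[Prop. 4.1]{Ma2}, and we recall the reason. Near a point of the relative diagonal, the relative $\Ext$ sheaves are computed, compatibly with base change, by a complex
\[
\cO\stackrel{a}{\longrightarrow}\cO^{2n}\stackrel{b}{\longrightarrow}\cO.
\]
Both maps vanish along the diagonal. Their normal derivatives are invertible, by the Kodaira--Spencer isomorphism and Serre duality. If $\zeta$ is a local equation of $\cD$, then $a/\zeta$ and $b/\zeta$ vanish nowhere, so $\ker(b/\zeta)/\operatorname{im}(a/\zeta)$ is locally free. The Koszul generators of $\ker b$ pull back to $\zeta$ times generators of $\ker(b/\zeta)$. Hence this bundle is $(\beta^*\SExt^1/\mathrm{torsion})(\cD)$, both in the family and on each fiber.
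\end{proof}

\subsection{Proof of Theorems \ref{thm-short} and \ref{thm-main}}\label{sec-proof}
\mbox{}

\smallskip\noindent
Step 1: \emph{Rigidity.}
The diagonal has codimension at least $3$, so $H^1(U,\cO)=H^1(X\times X,\cO)=0$. Together with Theorem \ref{thm-rigid} for $A_\gamma$, this gives $H^1(U,\SEnd(E_\gamma))=0$. So any extension of $E_\gamma$ by itself splits over $U$. The reflexive sheaf $E_\gamma$ is the direct image of its restriction to $U$, and hence so is the middle term of the extension. The splitting therefore extends to $X\times X$. This proves Part (\ref{main-1}) of Theorem \ref{thm-main}.

\smallskip\noindent
Step 2: \emph{Uniqueness up to duality.}
Let $\tilde\gamma$ lead from any marked moduli space $(\tilde{M},\tilde{\eta}_0)$ to $(X,\tilde\eta)$, where $\tilde\eta$ is any marking. Let $A$ and $\tilde{A}$ be the Azumaya algebras over $Y$ associated to $E_\gamma$ and $\tilde{E}_{\tilde\gamma}$. Both are tame for every K\"ahler class on $X$.

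If $n=2$, then $\epsilon(\tilde{A})=\epsilon(A)=0$. If $n\geq3$, then $\nu(X,\tilde{A})=\nu(X,A)$, by Lemma \ref{lem-moduli} and by Proposition \ref{prop-constant} applied to each twistor family of the two paths. Thus $\epsilon(\tilde{A})=\pm\epsilon(A)$. By (\ref{eq-epsilon}) and Theorem \ref{thm-unique}, $\tilde{A}$ is isomorphic to $A$ or to $A^\op$. Taking direct images from $U$ to $X\times X$, we get
\begin{equation}\label{eq-dichotomy}
\SEnd(\tilde{E}_{\tilde\gamma})\cong\SEnd(E_\gamma)\qquad\text{or}\qquad\SEnd(\tilde{E}_{\tilde\gamma})\cong\SEnd(E^*_\gamma).
\end{equation}
If $n=2$, both isomorphisms hold, and Theorem \ref{thm-main} is proved.

\smallskip\noindent
Step 3: \emph{The sign.}
Let $n\geq3$. The class $\theta_v$ has order $2n-2>2$, because $v$ is primitive. By (\ref{eq-c1}), $\bar{c}_1$ distinguishes the two cases of (\ref{eq-dichotomy}). The first case therefore holds if and only if
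\[
\tilde{\eta}^{-1}\tilde{\eta}_0(\theta_{\tilde v})=\eta^{-1}\eta_0(\theta_v).
\]
For $\tilde\eta=\eta$ this is the compatibility condition, which proves Parts (\ref{main-2}) and (\ref{main-4}). In Part (\ref{main-3}) the condition says that $\phi$ fixes $\eta_0(\theta_v)$. A representative $w=v+(2n-2)x$ of $\theta_v$ pairs with $v^\perp$ into $(2n-2)\ZZ$, so $\eta_0(w)/(2n-2)$ belongs to $\Lambda^*$. Hence $\phi$ acts on $\eta_0(\theta_v)$ by the sign by which it acts on $\Lambda^*/\Lambda$. This proves Part (\ref{main-3}).

\smallskip\noindent
Step 4: \emph{Theorem \ref{thm-short}.}
After Steps 1 and 2, we need only see that both members of the pair occur on every $X$. This follows from Part (\ref{main-3}), since deformation equivalent marked manifolds are joined by a twistor path \cite{V2}, and some monodromy operator of $M$ sends $\theta_v$ to $-\theta_v$ \cite[Theorem 1.6]{Ma1}. \qed

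\end{document}
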